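\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=.95in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Traces in strip-like domains]{A Short Proof of the Trace Theorem for Homogeneous Sobolev Spaces in Strip-Like Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leoni and Tice characterized the traces of $\dot W^{m,p}$ on a flat strip, and of $\dot W^{1,p}$ on the region between two Lipschitz graphs. We give a shorter proof. For $1<p<\infty$ the lifting is one weighted average of the Taylor polynomials of the data, taken over both boundary components at once. A single pointwise inequality then yields both its energy bound and its boundary values. The construction needs no cutoff between the components, no flattening, and no moment conditions. It works for every $m$ between arbitrary Lipschitz graphs, so it also supplies the higher order lifting that Leoni and Tice left open.
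\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $N\ge2$ and $d=N-1$. Two Lipschitz functions $\eta^-<\eta^+$ on $\R^d$ bound the strip-like domain
\begin{equation}\label{omega}
\Omega=\{x=(x',x_N)\in\R^d\times\R \mid \eta^-(x')<x_N<\eta^+(x')\}.
\end{equation}
We write $\delta=\eta^+-\eta^-$ for its width and $L$ for the sum of the Lipschitz constants of $\eta^\pm$. The width may be unbounded and its infimum may be zero. When $L=0$ we call $\Omega$ a flat strip and denote its constant width by $b$. The space $\dot W^{m,p}(\Omega)$ is the set of $u\in L^1_{\rm loc}(\Omega)$ with $\nabla^mu\in L^p(\Omega)$. Its traces are the Dirichlet data that have extensions of finite energy.

Strichartz \cite{strichartz} described these traces for a flat planar strip with $m=1$ and $p=2$. Leoni and Tice \cite{LT} treated flat strips for all $m$ and $1<p<\infty$, and the domains \eqref{omega} for $m=1$. Their description combines a bound on the mismatch between the two boundary components with the \emph{screened} seminorm
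\begin{equation*}
|f|_{(\sigma)}=\bigg(\int_{\R^d}\int_{B'(0,\sigma(x'))}\frac{|\Delta_hf(x')|^p}{|h|^{p+d-1}}\,dh\,dx'\bigg)^{1/p},
\qquad \Delta_hf(x')=f(x'+h)-f(x').
\end{equation*}
Here $B'$ denotes a ball in $\R^d$. This is the seminorm of $\tilde W^{1-1/p,p}_{(\sigma)}(\R^{d})$ in \cite{LT}. The purpose of this paper is to prove their characterization by a short direct argument.

\subsection{Main results and discussion}

Put $\Tr^\pm u(x')=\Tr(u)(x',\eta^\pm(x'))$. We start at first order, with the trace estimate.

\begin{theorem}\label{trace1}
Let $\Omega$ be given by \eqref{omega} and let $1<p<\infty$. Exactly one linear map $\Tr:\dot W^{1,p}(\Omega)\to L^p_{\rm loc}(\partial\Omega)$ has the following properties.
\begin{enumerate}
\item If $u$ is also continuous on $\overline\Omega$, then $\Tr(u)=u|_{\partial\Omega}$.
\item With $c=c(N,p)$, and for every $a>0$ such that $aL\le1$,
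\begin{align}
\int_{\R^d}\frac{|\Tr^+u-\Tr^-u|^p}{\delta^{p-1}}\,dx'&\le\int_\Omega|\partial_Nu|^p\,dx,\label{jump}\\
|\Tr^\pm u|^p_{(a\delta)}&\le c\,a(1+1/a)^p\int_\Omega|\nabla u|^p\,dx.\label{screen}
\end{align}
\item For $\psi\in C^1_c(\R^N)$ and $1\le i\le N$, with $\nu$ the outer unit normal,
\[
\int_\Omega(u\,\partial_i\psi+\psi\,\partial_iu)\,dx=\int_{\partial\Omega}\psi\Tr(u)\,\nu_i\,d\mathcal H^{d}.
\]
\end{enumerate}
\end{theorem}

The converse is a lifting theorem.

\begin{theorem}\label{lift1}
Let $\Omega$ be given by \eqref{omega}, $1<p<\infty$, and $a>0$. To each pair $f^\pm\in L^1_{\rm loc}(\R^d)$ with
\[
\mathcal E_1:=\int_{\R^d}\frac{|f^+-f^-|^p}{\delta^{p-1}}\,dx'+|f^-|^p_{(a\delta)}+|f^+|^p_{(a\delta)}<\infty
\]
one can assign, linearly, a function $u\in\dot W^{1,p}(\Omega)$ such that $\Tr^\pm u=f^\pm$ and
\[
\int_\Omega|\nabla u|^p\,dx\le c(N,p)\,(1+L+1/a)^p\,\mathcal E_1 .
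\]
\end{theorem}

For completeness we include the endpoint $p=1$, which \cite{LT} treats on flat strips.

\begin{theorem}\label{p=1}
Let $\Omega$ be a flat strip of width $b$.
\begin{enumerate}
\item Theorem \ref{trace1} holds for $p=1$ if \eqref{screen} is replaced by
\[
\sup_{|h|\le\varepsilon}\|\Delta_h\Tr^\pm u\|_{L^1}\le6\int_{\{x\in\Omega\,\mid\,\operatorname{dist}(x,\partial\Omega)<\varepsilon\}}|\nabla u|\,dx\qquad(0<\varepsilon<b).
\]
In particular, the left side tends to zero with $\varepsilon$.
\item Let $\varepsilon>0$, and let $f^\pm\in L^1_{\rm loc}(\R^d)$ satisfy $A:=\|f^+-f^-\|_{L^1}+\sup_{|h|\le\varepsilon}\|\Delta_hf^-\|_{L^1}<\infty$. Then some $u\in\dot W^{1,1}(\Omega)$ has $\Tr^\pm u=f^\pm$ and $\|\nabla u\|_{L^1}\le c(N)(1+b/\varepsilon)A$.
\end{enumerate}
\end{theorem}

For $m\ge2$ the boundary data are the traces of all derivatives of order less than $m$. A \emph{boundary array} is a family $(f^\pm_\alpha)_{|\alpha|<m}$ in $L^1_{\rm loc}(\R^d)$, indexed by $\alpha\in\mathbb N_0^N$, whose weak derivatives obey the chain rule
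\begin{equation}\label{chain}
\partial_if^\pm_\alpha=f^\pm_{\alpha+e_i}+\partial_i\eta^\pm\,f^\pm_{\alpha+e_N}\qquad(|\alpha|\le m-2,\ 1\le i\le d).
\end{equation}
On a flat strip this says that $f^\pm_{(\alpha',k)}=\partial^{\alpha'}f^\pm_{ke_N}$, so an array is just a list of normal derivatives, as in \cite{LT}. The mismatch between the two sides is measured by
\begin{equation}\label{Q}
Q_\alpha=\sum_{k=0}^{m-1-|\alpha|}\frac{(\delta/2)^k}{k!}\Big((-1)^kf^+_{\alpha+ke_N}-f^-_{\alpha+ke_N}\Big)\qquad(|\alpha|<m).
\end{equation}

\begin{theorem}\label{tracem}
Let $\Omega$ be given by \eqref{omega}, $m\ge2$, $1<p<\infty$, and $u\in\dot W^{m,p}(\Omega)$. The functions $f^\pm_\alpha=\Tr^\pm\partial^\alpha u\in L^p_{\rm loc}(\R^d)$ form a boundary array. If $a>0$ and $aL\le1$, then
\begin{align}
\int_{\R^d}\frac{|Q_\alpha|^p}{\delta^{(m-|\alpha|)p-1}}\,dx'&\le\int_\Omega|\partial_N^{m-|\alpha|}\partial^\alpha u|^p\,dx&&(|\alpha|<m),\label{jumpm}\\
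|f^\pm_\alpha|^p_{(a\delta)}&\le c(N,p)\,a(1+1/a)^p\int_\Omega|\nabla^mu|^p\,dx&&(|\alpha|=m-1).\label{screenm}
\end{align}
\end{theorem}

\begin{theorem}\label{liftm}
Let $\Omega$ be given by \eqref{omega}, $m\ge2$, $1<p<\infty$, and $a>0$. To each boundary array with
\[
\mathcal E_m:=\sum_{|\alpha|<m}\int_{\R^d}\frac{|Q_\alpha|^p}{\delta^{(m-|\alpha|)p-1}}\,dx'+\sum_{|\alpha|=m-1}\Big(|f^-_\alpha|^p_{(a\delta)}+|f^+_\alpha|^p_{(a\delta)}\Big)<\infty
\]
one can assign, linearly, a function $u\in\dot W^{m,p}(\Omega)$ such that $\Tr^\pm\partial^\alpha u=f^\pm_\alpha$ for $|\alpha|<m$ and
\[
\int_\Omega|\nabla^mu|^p\,dx\le c(m,N,p)\,(1+L+1/a)^{mp}\,\mathcal E_m .
\]
\end{theorem}

For $L=0$ these statements give Theorems 1.2, 1.3, 1.6--1.9, 4.2 and 4.3 of \cite{LT}. Take $a=1$ in the trace estimates, and take $a=a_0/b$ to lift data screened at a fixed radius $a_0$. For $L>0$ they give Theorems 5.1, 5.3, 5.4 and 5.6 of \cite{LT}, with $a=1/(2L)$ in the trace estimates. Theorem \ref{liftm} with $L>0$ is the case left open in \cite[Remark 5.5]{LT}.

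\begin{remark}
We depart from the printed statements of \cite{LT} in three places, each time by necessity. For a fixed nonzero $\psi\in C_c^\infty(\R^d)$ put $\psi^R=\psi(\cdot/R)$. By scaling, $|\psi^R|^p_{(R)}\asymp R^{N-p}$, whereas $|\psi^R|^p_{(1)}\le c\|\nabla\psi^R\|_{L^p}^p\asymp R^{N-p-1}$.

(i) On a flat strip the lifting constant depends on $b/a_0$, as it does in the proof in \cite{LT}. The data $f^\pm=\psi^b$ with $a_0=1$ and $b\to\infty$, together with \eqref{screen}, show that it must. Also, the factor $b^{p-1}$ in \cite[Theorem 1.3]{LT} is a misprint for the factor $b^{1-p}$ obtained in its proof.

(ii) For $a=1/(2L)$ the constant in \eqref{screen} is at most $c(1+L)^p$ when $L\ge1$, which the proof of \cite[Theorem 5.1]{LT} assumes. For $L<1$ it is at most $c/L$. This order is sharp: take $1\le\delta\le2$ and $u(x)=\psi^a(x')$.

(iii) For $p=1$, the constant announced in \cite[Theorem 1.6]{LT} is missing from its display, and \cite[Theorem 1.7]{LT} says that the lifting is linear. Applied to the data $f^-\in L^1$, $f^+=0$ and extended by zero, a bounded linear lifting would be a bounded linear right inverse of the trace $W^{1,1}(\R^N_+)\to L^1(\R^d)$. By Peetre's theorem \cite{peetre} there is none.
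\end{remark}

The simplification lies mainly in the liftings. In \cite{LT} the data on each component are extended by mollification, the two extensions are joined by a cutoff, and their difference is estimated separately. For general $m$ this takes mollifiers with vanishing moments, cancellation identities for their derivatives, repeated integration by parts, and a computation of each normal trace. Curved boundaries are handled by flattening, which is what limits that case to $m=1$. Here all of this is replaced by the formula
\begin{equation}\label{formula}
u(x)=\frac{\int_{\partial\Omega}K(x-y)P_y(x)\,dy'}{\int_{\partial\Omega}K(x-y)\,dy'},
\end{equation}
where $P_y$ is the Taylor polynomial of the data at $y$, and $K\ge0$ is a homogeneous kernel supported in a vertical double cone. The cone produces the screening, and the denominator makes the transition between the two components. Since \eqref{formula} reproduces polynomials of degree less than $m$ for any $K$, only size estimates on $K$ are needed.

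The ingredients have a history. Normalized averages with singular weights are due to Shepard \cite{shepard}; see \cite{GW,farwig} for versions with derivative data. The closest construction we know is that of Gudayol \cite{gudayol}, who used integral averages of Taylor polynomials to extend Whitney jets \cite{whitney} from compact sets to $\R^N$. Maz'ya, Mitrea, and Shaposhnikova \cite{MMS} work on bounded Lipschitz domains with arrays subject to \eqref{chain}, their Taylor remainders, and averages of their Taylor polynomials. Extension theorems into $\R^N$ do not give the present results, because functions in $\dot W^{1,p}(\Omega)$ need not extend to $\dot W^{1,p}(\R^N)$ \cite[Proposition 4.1]{LT}. Kernels supported in cones appear in Calder\'on's extension theorem \cite{calderon}. Our contribution is to confine Shepard's kernel to a double cone and to normalize it over both graphs together. The trace estimates below use the classical method of Gagliardo \cite{gagliardo}, along the path suggested in \cite[Remark 5.2]{LT}. The lifting for $p=1$ is Gagliardo's series, in the spirit of \cite{mironescu}.

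In related work, first order traces between two Lipschitz graphs were studied in \cite{MNP,tyulenev}, and Sereesuchart \cite{sereesuchart} extended the results of \cite{LT} to fractional orders. Stevenson and Tice \cite{ST} showed that for constant screening the screened space equals $W^{1-1/p,p}(\R^d)+\dot W^{1,p}(\R^d)$. This can be used to reduce the flat first order lifting to Gagliardo's lifting theorem. We use neither of these two results, nor any result of \cite{LT}.

\subsection{Plan of paper}

Section \ref{prelims} fixes notation and estimates the weights in \eqref{formula}. Section \ref{proofs} proves the five theorems in the order stated.

\section{Preliminaries}\label{prelims}

\subsection{Notational conventions}

Constants $c$ depend only on $m,N,p$. For $x\in\Omega$ the vertical distances to the boundary are
\[
\rho_-=x_N-\eta^-(x'),\qquad\rho_+=\eta^+(x')-x_N,\qquad\rho=\min\{\rho_-,\rho_+\}.
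\]
Thus $\rho_-+\rho_+=\delta(x')$. The reflection $x_N\mapsto-x_N$ exchanges the two signs.

\subsection{Local facts}\label{local}

We use the following textbook facts, valid for $1\le p<\infty$; see \cite[Section 1.1]{mazya} and \cite[Chapter 4]{EG}. If $U$ is a bounded Lipschitz domain, then $\dot W^{m,p}(U)=W^{m,p}(U)$ as sets, and $C^\infty(\overline U)$ is dense in $W^{m,p}(U)$. Restriction of continuous functions to $\partial U$ extends to a bounded linear map $W^{1,p}(U)\to L^p(\partial U)$, for which integration by parts holds. A function in $W^{1,1}_{\rm loc}$ is, after a change on a null set, locally absolutely continuous on almost every line of a given direction, and its derivative there is the weak one.

We apply these facts to $U=\Omega\cap\{|x'|<R\}$ for every $R$. This defines $\Tr$ and gives items (1) and (3) of Theorem \ref{trace1}, also for $p=1$. Item (3) determines $\Tr(u)$, which gives uniqueness. By smooth approximation, for almost every $x'$ the numbers $\Tr^\pm u(x')$ are the end values of the absolutely continuous function $u(x',\cdot)$.

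\subsection{Special weights}

Fix $m\ge1$ and a nonnegative $\varphi\in C_c^\infty(B'(0,1))$ that equals $1$ on $B'(0,1/2)$. The kernel
\[
K(z)=|z_N|^{-d-m}\varphi(z'/|z_N|),
\]
extended by zero to $z_N=0$, is smooth on $\R^N\setminus\{0\}$ and homogeneous of degree $-d-m$. For $x\in\Omega$ and $y'\in\R^d$ put
\[
K^\pm(x,y')=K\big(x-(y',\eta^\pm(y'))\big),\qquad D(x)=\sum_\pm\int_{\R^d}K^\pm(x,y')\,dy',\qquad w^\pm=K^\pm/D .
\]

\begin{proposition}\label{weights}
Let $L\le1/2$. Then $w^\pm$ is smooth in $x$, $\sum_\pm\int w^\pm(x,y')\,dy'=1$, and
\begin{equation}\label{w}
|\nabla_x^jw^\pm(x,y')|\le c\,\rho^{m-j}\rho_\pm^{-d-m}\,\chi_{\{|x'-y'|<2\rho_\pm\}}\qquad(0\le j\le m).
\end{equation}
\end{proposition}

\begin{proof}
The vector $z=x-(y',\eta^\pm(y'))$ satisfies $\big||z_N|-\rho_\pm\big|\le|z'|/2$. On the support of $K$ we have $|z'|<|z_N|$, and hence $\frac23\rho_\pm<|z_N|<2\rho_\pm$. By homogeneity,
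\begin{equation}\label{K}
|\nabla_x^jK^\pm|\le c\,\rho_\pm^{-d-m-j}\chi_{\{|z'|<2\rho_\pm\}}\le c\,\rho^{-j}\rho_\pm^{-d-m}\chi_{\{|z'|<2\rho_\pm\}}.
\end{equation}
If $|z'|<\rho_\pm/3$, then $|z'|<|z_N|/2$, so $K^\pm\ge(2\rho_\pm)^{-d-m}$. Integrating these bounds in $y'$ gives $|\nabla^jD|\le c\rho^{-m-j}$ and $1/D\le c\rho^m$. The quotient rule then gives $|\nabla^j(1/D)|\le c\rho^{m-j}$, and \eqref{w} follows from \eqref{K} and the product rule.
\end{proof}

These bounds are locally uniform in $x$. Integrals of $w^\pm$ against locally integrable functions of $y'$ may therefore be differentiated under the integral sign. We estimate such integrals with the following standard inequality.

\begin{proposition}\label{average}
If $M\ge0$ is measurable on $\R^d$ and $R>0$, then
\[
\int_0^R\bigg(r^{-d-1}\int_{B'(0,2r)}M(h)\,dh\bigg)^pdr\le c\int_{B'(0,2R)}\frac{M(h)^p}{|h|^{p+d-1}}\,dh.
\]
\end{proposition}

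\begin{proof}
By H\"older's inequality the integrand on the left is at most $c\,r^{-p-d}\int_{B'(0,2r)}M^p\,dh$. Exchange the integrals and use $\int_{|h|/2}^\infty r^{-p-d}\,dr=c|h|^{1-p-d}$.
\end{proof}

\section{Traces in strip-like domains}\label{proofs}

\subsection{The case $m=1$, $p>1$}

\begin{proof}[Proof of Theorem \ref{trace1}]
By Section \ref{local}, only item (2) remains. We have $\Tr^+u-\Tr^-u=\int_{\eta^-}^{\eta^+}\partial_Nu\,dx_N$, so H\"older's inequality gives \eqref{jump}.

It is enough to prove \eqref{screen} for the lower trace. Use the coordinates $(x',t)$ with $t=x_N-\eta^-(x')$. Let $g(x',t)$ equal $|\nabla u(x)|$ for $0<t<\delta(x')$ and zero otherwise. Let $0<|h|<a\delta(x')$. For $\theta\in\{0,1\}$, the path
\[
[0,1]\ni s\mapsto\big(x'+\theta(1-s)h,\ s|h|/a\big)
\]
joins $(x'+\theta h,0)$ to $(x',|h|/a)$. It stays in the domain for $s>0$, because $aL\le1$ gives
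\[
\delta(x'+\theta(1-s)h)\ge\delta(x')-(1-s)|h|/a>s|h|/a.
\]
Its speed in the original coordinates is at most $(1+L+1/a)|h|\le(1+2/a)|h|$. Therefore
\begin{equation}\label{path}
\frac{|\Delta_h\Tr^-u(x')|}{|h|}\le(1+2/a)\sum_{\theta=0,1}\int_0^1g\big(x'+\theta(1-s)h,\ s|h|/a\big)\,ds
\end{equation}
when $u$ is smooth up to the boundary. For fixed $h$, both sides converge in $L^1_{\rm loc}(dx')$ under smooth approximation. So for general $u$, \eqref{path} holds for almost every $x'$ with $a\delta(x')>|h|$. For fixed $s$ and $\theta$, translation in $x'$ and polar coordinates in $h$ give
\[
\int_{\R^d}\int_{\R^d}g\big(x'+\theta(1-s)h,\ s|h|/a\big)^p\,dx'\frac{dh}{|h|^{d-1}}=\frac{ca}{s}\int_\Omega|\nabla u|^p\,dx.
\]
Since $\int_0^1s^{-1/p}\,ds<\infty$, Minkowski's inequality applied to \eqref{path} yields \eqref{screen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift1}]
\textbf{Step 1 -- Scaling:} It suffices to treat $L\le1/2$ and $a=2$. In general, put $\lambda=(1+2L+2/a)^{-1}$, so that $\lambda L\le1/2$ and $2\lambda\delta\le a\delta$. Replacing $\eta^\pm$ by $\lambda\eta^\pm$ and $a$ by $2$ multiplies $\mathcal E_1$ by at most $\lambda^{1-p}$. If $\tilde u$ lifts $f^\pm$ on the new domain, then $u(x)=\tilde u(x',\lambda x_N)$ lifts $f^\pm$ on $\Omega$, with at most $\lambda^{-1}$ times the energy. The total loss is $\lambda^{-p}$, as the theorem allows.

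\textbf{Step 2 -- The pointwise bound:} Define
\begin{align*}
u(x)&=\sum_\pm\int_{\R^d}w^\pm(x,y')f^\pm(y')\,dy',\\
G(x)&=\frac{|f^+(x')-f^-(x')|}{\delta(x')}+\sum_\pm\rho_\pm^{-d-1}\int_{B'(0,2\rho_\pm)}|\Delta_hf^\pm(x')|\,dh.
\end{align*}
The function $u$ is smooth and depends linearly on $f^\pm$. Proposition \ref{average}, applied on each vertical segment with $R=\delta(x')$, gives $\int_\Omega G^p\,dx\le c\,\mathcal E_1$.

Fix $x$ with $\rho_-\le\rho_+$ and let $P$ be the constant $f^-(x')$. The weights have total mass one, so $u-P=\sum_\pm\int w^\pm(\cdot,y')(f^\pm(y')-P)\,dy'$. By \eqref{w} with $m=1$,
\begin{equation}\label{point1}
\frac{|u(x)-P|}{\rho}+|\nabla u(x)|\le c\sum_\pm\rho_\pm^{-d-1}\int_{B'(0,2\rho_\pm)}|f^\pm(x'+h)-P|\,dh\le c\,G(x).
\end{equation}
In the last step we added and subtracted $f^+(x')$ in the upper term and used $\rho_+\ge\delta(x')/2$. Where $\rho_+\le\rho_-$, the same bound holds with $P=f^+(x')$. Hence $\int_\Omega|\nabla u|^p\,dx\le c\,\mathcal E_1$.

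\textbf{Step 3 -- Boundary values:} For almost every $x'$, the function $G(x',\cdot)$ is in $L^p$ and $u(x)\to\Tr^-u(x')$ as $\rho_-\to0$. Since $1/\rho_-$ is not in $L^p$ near $\rho_-=0$, \eqref{point1} forces $\Tr^-u(x')=f^-(x')$. The upper trace is symmetric.
\end{proof}

\subsection{The case $m=1$, $p=1$}

\begin{proof}[Proof of Theorem \ref{p=1}]
The proofs of \eqref{jump} and \eqref{path} are valid for $p=1$. Integrating \eqref{path} in $x'$ with $a=1$ gives $\|\Delta_h\Tr^-u\|_{L^1}\le6\int_0^{|h|}\|g(\cdot,t)\|_{L^1}\,dt$. This proves (1).

For (2), let $f_\varepsilon$ be a standard mollification of $f^-$ at radius $\varepsilon$. The mollifier has integral one and its gradient has integral zero, so $\|f^\pm-f_\varepsilon\|_{L^1}\le A$ and $\|\nabla f_\varepsilon\|_{L^1}\le cA/\varepsilon$. By density we may write $f^\pm-f_\varepsilon=\sum_n\psi_n^\pm$ with $\psi_n^\pm\in C_c^\infty(\R^d)$ and $\sum_n\|\psi_n^\pm\|_{L^1}\le2A$. Choose $t_n\in(0,b)$ so small that $t_n\|\nabla\psi_n^\pm\|_{L^1}\le\|\psi_n^\pm\|_{L^1}$ for both signs, and set
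\[
u(x)=f_\varepsilon(x')+\sum_\pm\sum_n\psi_n^\pm(x')\max\{1-\rho_\pm/t_n,\,0\}.
\]
Each term of the series has $L^1(\Omega)$ norm at most $b\|\psi_n^\pm\|_{L^1}$, and its gradient has norm at most $2\|\psi_n^\pm\|_{L^1}$. Its trace is $\psi_n^\pm$ on its own side and zero on the other. The series thus converges in $W^{1,1}(\Omega)$, so $\Tr^\pm u=f^\pm$ and $\|\nabla u\|_{L^1}\le cAb/\varepsilon+8A$.
\end{proof}

\subsection{The case $m\ge2$, $p>1$}

\begin{proof}[Proof of Theorem \ref{tracem}]
For smooth $u$, \eqref{chain} is the chain rule, and it passes to the limit by Section \ref{local}. Estimate \eqref{screenm} is \eqref{screen} for $\partial^\alpha u$. For \eqref{jumpm} put $n=m-|\alpha|$. On almost every vertical segment, express the value of $\partial^\alpha u$ at the midpoint by Taylor's formula of degree $n-1$, once from each end. The two polynomial parts differ by $Q_\alpha$, so the integral remainders give
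\[
|Q_\alpha|\le\delta^{n-1}\int_{\eta^-}^{\eta^+}|\partial_N^n\partial^\alpha u|\,dx_N.
\]
H\"older's inequality now gives \eqref{jumpm}. The argument and its constant are unchanged if $\partial^\alpha u$ is replaced by a vector of derivatives of the same order.
\end{proof}

The last proof follows that of Theorem \ref{lift1}, with polynomials in place of constants. For a polynomial $P$ on $\R^N$ of degree less than $m$, put
\[
[P]_{x,r}=\sum_{|\alpha|<m}r^{|\alpha|-m}|\partial^\alpha P(x)|.
\]
Expanding each $\partial^\alpha P$ about $y$ shows that
\begin{equation}\label{move}
[P]_{x,r}\le c\,[P]_{y,r}\qquad\text{if }|x-y|\le4r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{liftm}]
\textbf{Step 1 -- Scaling:} We may again assume that $L\le1/2$ and $a=2$. Indeed, with $\lambda$ as before, $(\lambda^{-\alpha_N}f^\pm_\alpha)$ is a boundary array for the graphs $\lambda\eta^\pm$, with mismatches $\lambda^{-\alpha_N}Q_\alpha$. Thus $\mathcal E_m$ is multiplied by at most $\lambda^{1-mp}$, and returning to $\Omega$ costs at most a further factor $\lambda^{-1}$.

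\textbf{Step 2 -- Comparing Taylor polynomials:} For $y'\in\R^d$ let
\[
P^\pm_{y'}(x)=\sum_{|\alpha|<m}\frac{f^\pm_\alpha(y')}{\alpha!}\big(x-(y',\eta^\pm(y'))\big)^\alpha.
\]
We first compare opposite sides. By \eqref{Q}, $Q_\alpha(x')$ is the value of $\partial^\alpha(P^+_{x'}-P^-_{x'})$ at the midpoint of the vertical segment over $x'$. So for $x\in\Omega$, \eqref{move} gives
\begin{equation}\label{across}
[P^+_{x'}-P^-_{x'}]_{x,r}\le c\sum_{|\alpha|<m}\frac{|Q_\alpha(x')|}{\delta(x')^{m-|\alpha|}}\qquad\text{if }r\ge\delta(x')/2.
\end{equation}

Next we compare two points on one side. Let $F^\pm=(f^\pm_\alpha)_{|\alpha|=m-1}$ and
\[
M^\pm(x',h)=|\Delta_hF^\pm(x')|+\int_0^1|\Delta_{sh}F^\pm(x')|\,ds.
\]
Fix a sign and, for $0\le s\le1$, put
\[
\gamma(s)=(x'+sh,\eta^\pm(x'+sh)),\qquad R_\alpha(s)=f^\pm_\alpha(x'+sh)-\partial^\alpha P^\pm_{x'}(\gamma(s)).
\]
If $|\alpha|=m-1$, then $R_\alpha(s)=\Delta_{sh}f^\pm_\alpha(x')$. If $|\alpha|<m-1$, then \eqref{chain} shows, for almost every $(x',h)$, that $R_\alpha$ is absolutely continuous with
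\[
R_\alpha(0)=0,\qquad\dot R_\alpha=\sum_{i=1}^N\dot\gamma_i\,R_{\alpha+e_i}.
\]
Since $|\dot\gamma|\le\frac32|h|$, descending induction on $|\alpha|$ gives $|R_\alpha(1)|+\int_0^1|R_\alpha|\,ds\le c|h|^{m-1-|\alpha|}M^\pm(x',h)$. Now $R_\alpha(1)$ is the value of $\partial^\alpha(P^\pm_{x'+h}-P^\pm_{x'})$ at $\gamma(1)$, and $|x-\gamma(1)|\le\rho_\pm+\frac32|h|$. By \eqref{move},
\begin{equation}\label{along}
[P^\pm_{x'+h}-P^\pm_{x'}]_{x,\rho_\pm}\le c\,\rho_\pm^{-1}M^\pm(x',h)\qquad\text{if }|h|<2\rho_\pm.
\end{equation}

\textbf{Step 3 -- The pointwise bound:} Define
\begin{align*}
u(x)&=\sum_\pm\int_{\R^d}w^\pm(x,y')P^\pm_{y'}(x)\,dy',\\
G(x)&=\sum_{|\alpha|<m}\frac{|Q_\alpha(x')|}{\delta(x')^{m-|\alpha|}}+\sum_\pm\rho_\pm^{-d-1}\int_{B'(0,2\rho_\pm)}M^\pm(x',h)\,dh.
\end{align*}
The function $u$ is \eqref{formula}. It is smooth and linear in the array. The substitution $h\mapsto h/s$ gives
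\[
\int_{\R^d}\int_{B'(0,2\delta(x'))}\frac{|\Delta_{sh}F^\pm(x')|^p}{|h|^{p+d-1}}\,dh\,dx'=s^{p-1}|F^\pm|^p_{(2s\delta)}\le|F^\pm|^p_{(2\delta)}\qquad(0<s\le1).
\]
Hence Proposition \ref{average} and Jensen's inequality in $s$ yield $\int_\Omega G^p\,dx\le c\,\mathcal E_m$.

Discard the null set of $x'$ for which \eqref{along} fails on a set of $h$ of positive measure. Fix $x$ with $\rho_-\le\rho_+$, and freeze the polynomial $P=P^-_{x'}$. On all of $\Omega$ we have $u-P=\sum_\pm\int w^\pm(\cdot,y')(P^\pm_{y'}-P)\,dy'$. For $0\le j\le m$, the product rule and \eqref{w} give
\begin{equation}\label{pointm}
\begin{split}
|\nabla^j(u-P)(x)|&\le c\sum_\pm\sum_{l=0}^j\rho^{m-j+l}\rho_\pm^{-d-m}\int_{B'(0,2\rho_\pm)}|\nabla^l(P^\pm_{x'+h}-P)(x)|\,dh\\
&\le c\,\rho^{m-j}\sum_\pm\rho_\pm^{-d}\int_{B'(0,2\rho_\pm)}[P^\pm_{x'+h}-P]_{x,\rho_\pm}\,dh\ \le\ c\,\rho^{m-j}G(x).
\end{split}
\end{equation}
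The second inequality uses $\rho\le\rho_\pm$; a term with $l=m$ vanishes. The third uses \eqref{along} and, in the upper term, \eqref{across} with $r=\rho_+$. Where $\rho_+\le\rho_-$, the same bound holds with $P=P^+_{x'}$. Since $\nabla^mP=0$, the case $j=m$ gives $\int_\Omega|\nabla^mu|^p\,dx\le c\,\mathcal E_m$.

\textbf{Step 4 -- Boundary values:} Let $|\alpha|<m$. For almost every $x'$, the function $G(x',\cdot)$ is in $L^p$, and $\partial^\alpha(u-P^-_{x'})(x)$ tends to $\Tr^-\partial^\alpha u(x')-f^-_\alpha(x')$ as $\rho_-\to0$. Since $\rho_-^{|\alpha|-m}$ is not in $L^p$ near $\rho_-=0$, \eqref{pointm} with $j=|\alpha|$ forces this limit to be zero. The upper traces are symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{calderon}
A.~P. Calder\'on.
\newblock Lebesgue spaces of differentiable functions and distributions.
\newblock {\em Proc. Sympos. Pure Math.}, 4:33--49, 1961.

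\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure Theory and Fine Properties of Functions}.
\newblock CRC Press, revised edition, 2015.

\bibitem{farwig}
R.~Farwig.
\newblock Rate of convergence of Shepard's global interpolation formula.
\newblock {\em Math. Comp.}, 46:577--590, 1986.

\bibitem{gagliardo}
E.~Gagliardo.
\newblock Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 27:284--305, 1957.

\bibitem{GW}
W.~J. Gordon and J.~A. Wixom.
\newblock Shepard's method of ``metric interpolation'' to bivariate and multivariate interpolation.
\newblock {\em Math. Comp.}, 32:253--264, 1978.

\bibitem{gudayol}
J.~Gudayol.
\newblock Extension theorems of Whitney type by the use of integral operators.
\newblock arXiv:math/9803016, 1998.

\bibitem{LT}
G.~Leoni and I.~Tice.
\newblock Traces for homogeneous Sobolev spaces in infinite strip-like domains.
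\newblock {\em J. Funct. Anal.}, 277:2288--2380, 2019.
\newblock Numbering follows the 2018 preprint arXiv:1808.09305.

\bibitem{mazya}
V.~Maz'ya.
\newblock {\em Sobolev Spaces with Applications to Elliptic Partial Differential Equations}.
\newblock Springer, 2011.

\bibitem{MMS}
V.~Maz'ya, M.~Mitrea, and T.~Shaposhnikova.
\newblock The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients.
\newblock {\em J. Anal. Math.}, 110:167--239, 2010.

\bibitem{MNP}
V.~G. Maz'ya, Yu.~V. Netrusov, and S.~V. Poborchi.
\newblock Boundary values of functions from Sobolev spaces in some non-Lipschitzian domains.
\newblock {\em St. Petersburg Math. J.}, 11(1):107--128, 2000.

\bibitem{mironescu}
P.~Mironescu.
\newblock Note on Gagliardo's theorem ``${\rm tr}\,W^{1,1}=L^1$''.
\newblock {\em Ann. Univ. Buchar. Math. Ser.}, 6(LXIV)(1):99--103, 2015.

\bibitem{peetre}
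J.~Peetre.
\newblock A counterexample connected with Gagliardo's trace theorem.
\newblock {\em Comment. Math. Special Issue}, 2:277--282, 1979.

\bibitem{sereesuchart}
K.~Sereesuchart.
\newblock Trace of homogeneous fractional Sobolev spaces on strip-like domains.
\newblock arXiv:2211.16308, 2022.

\bibitem{shepard}
D.~Shepard.
\newblock A two-dimensional interpolation function for irregularly-spaced data.
\newblock In {\em Proceedings of the 23rd ACM National Conference}, pages 517--524, 1968.

\bibitem{ST}
N.~Stevenson and I.~Tice.
\newblock A truncated real interpolation method and characterizations of screened Sobolev spaces.
\newblock arXiv:2003.12518, 2020.

\bibitem{strichartz}
R.~S. Strichartz.
\newblock ``Graph paper'' trace characterizations of functions of finite energy.
\newblock {\em J. Anal. Math.}, 128:239--260, 2016.

\bibitem{tyulenev}
A.~I. Tyulenev.
\newblock Boundary values of functions in a Sobolev space with Muckenhoupt weight on some non-Lipschitz domains.
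\newblock {\em Sb. Math.}, 205(8):1133--1159, 2014.

\bibitem{whitney}
H.~Whitney.
\newblock Analytic extensions of differentiable functions defined in closed sets.
\newblock {\em Trans. Amer. Math. Soc.}, 36:63--89, 1934.

\end{thebibliography}

\end{document}
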